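\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{{\cal G}}

\begin{document}

\title{Hidden Noether Symmetries and General Solutions in Gauss-Bonnet Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Noether Symmetry Approach in $F(R,\G)$ cosmology to transformations that mix the scale factor $a$ with its velocity $\dot a$. For non-zero spatial curvature, we find all the functions $F$, analytic near a maximally symmetric point, whose vacuum dynamics has such a symmetry preserving $\dot a$. Outside an explicit exceptional set of models, the last requirement is automatic. There are five classes, three of which contain an arbitrary function. Generic members of these three have no point symmetry in the usual sense, apart from time translations. For each class we obtain the general solution in closed, flat and open universes. The solved models include every $f(\G)$, every $F$ homogeneous of degree one, and $R-2\Lambda+F_0R^2/\G$.
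\end{abstract}

\maketitle

\section{Introduction}
\label{uno}

Higher-order curvature terms appear in the effective action of gravity and can drive accelerated expansion at early and late times \cite{rev1,rev2}. A much studied case is a Lagrangian $F(R,\G)$ depending on the Ricci scalar $R$ and on the Gauss-Bonnet invariant $\G$ \cite{cognola}. Its Friedmann equation is non-linear and of third order, so it is useful to know which forms of $F$ can be solved. The Noether Symmetry Approach \cite{cimento} addresses this question by requiring a conserved charge.

Capozziello, De Laurentis and Odintsov \cite{CDO} applied the method to spatially flat $F(R,\G)$ cosmology. They selected $F=F_0R^n\G^{1-n}$ and gave particular solutions for $n=2$. Later works allowed time transformations and gauge terms \cite{DC,camci,dong,BC,BD,bajardi}. These lead to the scaling family $R^mf(\G/R^2)$ \cite{DC} and, among pure $f(\G)$ theories, to power laws \cite{BC,bajardi}. The models have mostly been studied through power-law and de Sitter solutions, phase-space methods and numerical integration \cite{BD,IT,santos,dong2}. General solutions are known for power-law $f(R)$ gravity \cite{clifton}, and closed-form solutions for $\G\ln\G$ and $R^2+\beta\G\ln\G$ \cite{schmidt,SS}. The solutions of Ref.~\cite{shubina} contain an arbitrary function, but they start from an ansatz on the Hubble rate rather than from a given Lagrangian.

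In this paper we show that the usual generators miss large families of integrable models. We take $\dot a$ as the clock, which reduces any $F(R,\G)$ cosmology to a first-order Lagrangian with one degree of freedom. We then solve the Noether condition with no ansatz on the form of $F$. Lowering the order by a change of clock is an old device in quadratic gravity \cite{RR}, and the use of time reparametrizations to find further charges is known in $f(R)$ cosmology \cite{DCT}. To our knowledge, the present reduction, the classification and the resulting general solutions are new, apart from special cases such as those just quoted. In particular, the models of Ref.~\cite{CDO} belong to a class with an arbitrary function, in which $F_R/\dot a$ is conserved for any spatial curvature.

The paper is organized as follows. Sec.~\ref{due} fixes the conventions. In Sec.~\ref{tre} we derive the reduced Lagrangian and its equation of motion. The symmetries are classified in Sec.~\ref{quattro}, and the selected models are integrated in Sec.~\ref{cinque}. Sec.~\ref{sei} summarizes the results and their limits.

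\section{Gauss-Bonnet gravity}
\label{due}

With $8\pi G_N=1$ and signature $(-,+,+,+)$, the action is
\begin{equation}
{\cal A}=\int d^4x\sqrt{-g}\left[\frac12F(R,\G)+{\cal L}_m\right],\qquad
\G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\lambda\sigma}R^{\mu\nu\lambda\sigma}.
\end{equation}
The sign of $R$ is opposite to that of Ref.~\cite{CDO}. Subscripts denote partial derivatives, and a prime denotes the derivative of a function of one variable. We define
\begin{equation}
V=RF_R+\G F_\G-F,\qquad\mbox{so that}\qquad dV=R\,dF_R+\G\,dF_\G .
\label{V}
\end{equation}
A term linear in $\G$ is topological, so we identify functions that differ by such a term. If $F$ is affine in $R$ and $\G$, the theory is General Relativity with a cosmological constant or is trivial. We exclude this case.

\section{Gauss-Bonnet cosmology}
\label{tre}

\subsection{Reducing to one degree of freedom}

Consider a Friedmann-Robertson-Walker metric with spatial curvature $k$, and set
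\begin{equation}
z=\dot a,\qquad y=z^2+k,\qquad p=\frac{a^2}{y},\qquad q=\frac{a}{\ddot a},\qquad u=q-p .
\end{equation}
We work on time intervals where $\dot a\neq0$ and $\G\neq0$. The invariants are
\begin{equation}
R=6\left(\frac1p+\frac1q\right),\qquad \G=\frac{24}{pq}.
\label{RG}
\end{equation}
A model is therefore described by the \emph{symmetric} function
\begin{equation}
K(p,q)=\frac{F(R,\G)}{\G}=K(q,p).
\end{equation}
Since $\dot y=2\dot a\ddot a\neq0$, we may use $\tau=\ln|y|$ as the independent variable. Writing $\theta=d/d\tau$ and noting that $d(a^2)/dy=q$, we find
\begin{equation}
\theta p=q-p=u .
\end{equation}
Moreover $a^3\G\,dt=24y\,dz$. Hence $a^3F\,dt=12L\,d\tau$, where
\begin{equation}
L=W(\tau)\,K(p,\,p+\theta p),\qquad W=\frac{y^2}{z},\qquad
\omega\equiv\frac{\theta W}{W}=2-\frac{y}{2z^2}=\frac{3y-4k}{2(y-k)} .
\label{L}
\end{equation}
This is a first-order Lagrangian for the single variable $p(\tau)$. The spatial curvature enters only through the weight $W$. Once $p$ is known, the metric follows from
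\begin{equation}
a^2=(z^2+k)\,p,\qquad t=t_0+\int\frac{da}{z}.
\label{rebuild}
\end{equation}

\subsection{The cosmological equations}

We must check that no equation is lost by this choice of clock. The usual point-like Lagrangian, with lapse $N$ and a fluid of density $\rho(a)$, is
\begin{equation}
{\cal L}=-\frac{6a\dot a}{N}\frac{d(aF_R)}{dt}+6kNaF_R-\left(\frac{8\dot a^3}{N^3}+\frac{24k\dot a}{N}\right)\dot F_\G-Na^3(V+2\rho).
\label{Lstd}
\end{equation}
Varying $N$ and then setting $N=1$ gives, with $H=\dot a/a$,
\begin{equation}
{\cal C}\equiv\frac{6y}{a^2}F_R+6H\dot F_R+\frac{24Hy}{a^2}\dot F_\G-V=2\rho .
\label{friedmann}
\end{equation}
For $\dot a\neq0$, the remaining field equation follows from (\ref{friedmann}) by the Bianchi identity.

The Euler-Lagrange equation of (\ref{L}) is $\theta(yK_q/z)=yK_p/z$. From (\ref{RG}) we have $24K_q=6F_R-pV$ and $24K_p=6F_R-qV$. Using (\ref{V}), we obtain the identity
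\begin{equation}
24\dot\tau\left[\theta\!\left(\frac{yK_q}{z}\right)-\frac{yK_p}{z}\right]
=\frac{d}{dt}\left(\frac{6yF_R-a^2V}{\dot a}\right)-2(6\ddot aF_R-aV)=-\frac{\ddot a}{H^2}\,{\cal C}.
\label{equiv}
\end{equation}
Thus (\ref{L}) reproduces exactly the vacuum field equations. A fluid adds $-\rho a^2\theta(a^2)/(12z)$ to $L$, which replaces ${\cal C}$ by ${\cal C}-2\rho$ in (\ref{equiv}). We take $\rho=0$ unless stated otherwise.

The form of (\ref{L}) also gives a solution-generating map. If $a^2(z)$ solves the model $K(p,q)$, then $a^2(z)-\epsilon(z^2+k)$, where positive, solves the model $K(p+\epsilon,q+\epsilon)$. This is the origin of the constant $\epsilon$ below. To return to $R$ and $\G$ we use
\begin{equation}
p+q=\frac{4R}{\G},\qquad u^2=\frac{16\Delta}{\G^2},\qquad (p+\epsilon)(q+\epsilon)=\frac{S_\epsilon}{\G},
\label{dict}
\end{equation}
where
\begin{equation}
\Delta=R^2-6\G,\qquad S_\epsilon=24+4\epsilon R+\epsilon^2\G .
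\end{equation}

\section{Noether symmetries in Gauss-Bonnet cosmology}
\label{quattro}

\subsection{The usual point symmetries}
\label{usual}

We first establish how far the usual approach can go. The outcome is essentially the family of Ref.~\cite{DC}; the short derivation shows that nothing else is possible.

Take $k=0$ and $N=1$ in (\ref{Lstd}), and assume that $F_\G$ is not constant. Let $X=\xi\partial_t+\alpha\partial_a+\beta_1\partial_R+\beta_2\partial_\G$ and the gauge function $g$ depend on $(t,a,R,\G)$. With $\chi=aF_R$ and $\psi=F_\G$, the Noether condition for $-{\cal L}$ is
\begin{equation}
6\left[\frac{d(a\alpha)}{dt}\dot\chi+a\dot a\frac{d(X\chi)}{dt}-\dot\xi a\dot a\dot\chi\right]
+8\dot a^2\left[3\dot\alpha\dot\psi+\dot a\frac{d(X\psi)}{dt}-3\dot\xi\dot a\dot\psi\right]+X(a^3V)+\dot\xi a^3V=\dot g .
\end{equation}
The terms of degree five, four and three in the velocities give
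\begin{equation}
\xi=c_1t+c_2,\qquad\alpha=ca+c_0,\qquad X\psi=3(c_1-c)\psi+c_3 .
\end{equation}
The quadratic terms give $d(X\chi)=(c_1-2c-c_0/a)\,d\chi$ at fixed $t$. Hence $c_0=0$ unless $F_R\equiv0$, and $XF_R=(c_1-3c)F_R+\eta(t)/a$. The linear terms give $g=3a^2\dot\eta+g_0(t)$. In the remainder, the coefficient of $a^2$ gives $R\eta+3c_0V=3\ddot\eta$, so that $\eta=c_0=0$. The coefficient of $a^3$ then gives
\begin{equation}
2c_1(RF_R+2\G F_\G)=(3c+c_1)F-c_3\G .
\label{scaling}
\end{equation}
For $c_1\neq0$, the solutions are the scaling models\footnote{The entry $f_0R+f_1\G^{3/2}$ listed in Ref.~\cite{BD} does not satisfy (\ref{scaling}).}
\begin{equation}
F=|\G|^{m/2}f(R^2/\G)\qquad\mbox{or}\qquad F=\G f(R^2/\G)+F_1\G\ln|\G| .
\label{scalingF}
\end{equation}
For $c_1=0$ we get $\alpha=XF_R=XF_\G=0$, and the only charge is the energy. In particular, time-independent generators of the type used in Ref.~\cite{CDO} have zero charge. For $R^n\G^{1-n}$ they are multiples of $R\partial_R+\G\partial_\G$, whose vanishing charge was also noted in Ref.~\cite{dong}.

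\subsection{The hidden symmetries}

Consider now the reduced Lagrangian (\ref{L}) and a non-zero, locally analytic generator
\begin{equation}
X=A(\tau,p)\frac{\partial}{\partial\tau}+B(\tau,p)\frac{\partial}{\partial p}.
\label{X}
\end{equation}
This is an arbitrary infinitesimal transformation of the pair $(a,\dot a)$. By (\ref{rebuild}), its action on cosmic time is in general non-local. It is a Noether symmetry \cite{olver} if
\begin{equation}
W\left[BK_p+(B+\theta B-u\,\theta A)K_q+(\omega A+\theta A)K\right]=\theta g
\label{N}
\end{equation}
for some $g(\tau,p)$, where $\theta=\partial_\tau+u\partial_p$ on functions of $(\tau,p)$. The conserved charge,
\begin{equation}
\Sigma_0=W\left[AK+(B-uA)K_q\right]-g ,
\end{equation}
is a local function of $a$, $\dot a$ and $\ddot a$. We shall use the fact that $W[\gamma_0(\tau,p)+\gamma_1(\tau,p)u]$ is a total derivative if and only if
\begin{equation}
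\partial_p\gamma_0=\partial_\tau\gamma_1+\omega\gamma_1 .
\label{null}
\end{equation}

Set $M=K_{qq}$. This does not vanish identically, because a symmetric $K$ that is affine in $q$ corresponds to an affine $F$. Two derivatives of (\ref{N}) with respect to $q$ give
\begin{equation}
BM_p+(B+B_\tau)M_q+(B_p-A_\tau)uM_q-A_p(u^2M_q+3uM)+(2B_p-A_\tau+\omega A)M=0 .
\label{M}
\end{equation}
We call a model \emph{exceptional} if, for every $p$, the four functions
\begin{equation}
M_q,\qquad uM_q,\qquad u^2M_q+3uM,\qquad M
\label{four}
\end{equation}
of $q$ are linearly dependent. In that case the $q$-dependence of $M$ is fixed to be $(q-r_1)^\nu(q-r_2)^{-3-\nu}$ or a limit of this form. Our main result is the following.

\medskip
\noindent{\bf Classification.} {\it Let $k\neq0$, and let $F$ be non-affine and analytic near a maximally symmetric point $R^2=6\G\neq0$. A symmetry (\ref{X}) with $A=0$, that is, one preserving $\dot a$, exists if and only if $F$ has one of the forms
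\begin{align}
{\rm I.}\quad&F=\G\,f\!\left(\frac{F_0+F_1R}{\G}\right),\\
{\rm II.}\quad&F=F_1R+\G\,f\!\left(\frac{\Delta}{\G^2}\right),\\
{\rm III.}\quad&F=F_1\G\ln\left|\frac{S_\epsilon}{\G}\right|+\G\,f\!\left(\frac{\Delta}{\G S_\epsilon}\right),\\
{\rm IV.}\quad&F=F_1R-2\Lambda+F_0\frac{R^2}{\G},\\
{\rm V.}\quad&F=F_0\frac{S_\epsilon(2R+\epsilon\G)}{\G},
\end{align}
where $f$ is an arbitrary function and $F_0,F_1,\Lambda,\epsilon$ are constants. If $F$ is not exceptional, every symmetry (\ref{X}) has $A=0$. The symmetries with $A=0$ persist for $k=0$.}
\medskip

The rest of this section proves that these forms are necessary. Sec.~\ref{cinque} exhibits their symmetries for all $k$. By analyticity, it is enough to work near a generic point of the diagonal $p=q$.

\subsection{Reduction to $A=0$}

Let the functions (\ref{four}) be independent. If $B\equiv0$, Eq.~(\ref{M}) gives $A_\tau=\omega A=0$, so $X=0$. Otherwise, we divide (\ref{M}) by $B$ and compare two values of $\tau$. By independence, the ratios
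\begin{equation}
\frac{B_\tau}{B},\qquad\frac{B_p-A_\tau}{B},\qquad\frac{2B_p-A_\tau+\omega A}{B}
\end{equation}
depend only on $p$. Thus $B=b(p)e^{\lambda(p)\tau}$, and at fixed $p$ both $A_\tau$ and $\omega A$ have the form $(c+\tilde c\tau)e^{\lambda\tau}$. In particular, $A$ is an entire function of $\tau$, and
\begin{equation}
(3y-4k)A=2(y-k)(c+\tilde c\tau)e^{\lambda\tau},\qquad y=\pm e^\tau ,
\end{equation}
holds for all complex $\tau$. Since $k\neq0$, the factor $c+\tilde c\tau$ must vanish at the infinitely many points where $y=4k/3$. Therefore $c=\tilde c=0$ and $A=0$.

\subsection{Solving the Noether condition}

From now on $A=0$, and $F$ may be exceptional. Eq.~(\ref{M}) becomes
\begin{equation}
BM_p+(B+B_\tau+uB_p)M_q+2B_pM=0 .
\label{M0}
\end{equation}
Any linear combination of $1$, $p+q$ and $pq$ can be written as
\begin{equation}
\ell(p,q)=E(p)+\frac12E'(p)\,u=\frac{\theta(y^2E)}{2y^2},
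\label{ell}
\end{equation}
where $E$ is a polynomial of degree at most two. Class I consists of the models for which $K$ is a function of one such $\ell$. We distinguish three cases.

\subsubsection{The quadratic case}

Suppose that $M_q=0$, and choose the overall sign of $K$ so that $M>0$. With $Z=\int\sqrt M\,dp$, Eq.~(\ref{M0}) says that $XZ=\varphi(\tau)$. Since $K_p=K_q$ on the diagonal,
\begin{equation}
K=\frac12(\theta Z)^2+\frac12U'(Z)\,\theta Z+U(Z),\qquad U(Z(p))=K(p,p)\equiv K_0(p).
\label{quad}
\end{equation}
By (\ref{null}), the Noether condition reduces to
\begin{equation}
\varphi''+\omega\varphi'+\left(\frac\omega2-1\right)U''(Z)\,\varphi=0 .
\label{phi}
\end{equation}
As $\omega\neq2$, $U$ is a polynomial of degree at most two.

Being symmetric and quadratic in $q$, $K$ is a combination of $1$, $p+q$, $pq$, $u^2$, $pq(p+q)$ and $p^2q^2$. If the last two terms are absent, we have class IV. Otherwise $K_0$ has degree three or four, and inspection of the six terms shows that
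\begin{equation}
M=\frac16K_0''+{\rm const}.
\label{MK0}
\end{equation}
Then $U$ cannot be affine, since $M=Z'^2$ would have degree $2\deg K_0-2$. After adding constants to $Z$ and $K$, we have $K_0=cZ^2$, whence $K_0'^2=4cK_0M$. It follows that $K_0$ has no simple root, which leaves two possibilities.

If $K_0\propto(p+\epsilon)^3$, then $M\propto p+\epsilon$. Eqs.~(\ref{quad}) and (\ref{MK0}) give $K\propto(p+\epsilon)(q+\epsilon)(p+q+2\epsilon)$, which is class V.

If $K_0=\tilde cE^2$ with $E$ quadratic, then $M\propto E'^2$, and the leading term of (\ref{MK0}) fixes $M=\tilde cE'^2/2$. Thus $K=\tilde c\,\ell^2$, which is in class I.

\subsubsection{The logarithmic case}

If $M_q\neq0$, Eq.~(\ref{M0}) reads
\begin{equation}
B_\tau+\left(u+\frac{2M}{M_q}\right)B_p+\left(1+\frac{M_p}{M_q}\right)B=0 .
\label{sep}
\end{equation}
Suppose that the coefficient of $B_p$ does not depend on $q$. Then $M=-m(p)\,[q-r(p)]^{-2}$. The coefficient of $B$ must be independent of $q$ too, so $m$ is a non-zero constant. Hence
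\begin{equation}
K=m\ln|q-r(p)|+n_0(p)+n_1(p)\,q .
\label{log}
\end{equation}

By (\ref{log}), $K_{pp}$ is rational in $q$, with no finite pole other than $q=r(p)$. By symmetry it also equals $-m[p-r(q)]^{-2}$. Comparing two values of $p$ shows that $r$ is rational. Counting the poles at generic $p$ shows that $r$ is constant, or of degree one with $r(r(p))=p$. It is not the identity, because $K$ is regular on the diagonal. In both cases $q-r(p)$ equals some $\ell$ divided by a function of $p$. The difference $K-m\ln|\ell|$ is then symmetric and affine in $q$, so that
\begin{equation}
K=m\ln|\ell|+\tilde\ell ,
\end{equation}
with $\ell,\tilde\ell$ built from polynomials $E,\tilde E$ as in (\ref{ell}), and $E'\neq0$.

Take $Y=y^2E(p)$ as the coordinate. Eq.~(\ref{N}) requires $\theta(XY)/\theta Y$ to be affine in $q$, which forces $XY=\varphi(Y)$. With $P=\tilde E'/E'$, the variation of $K$ is $m\varphi'+\theta(\varphi P)/(2y^2)$. Condition (\ref{null}) becomes
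\begin{equation}
4m\,y(y-k)\,\varphi''(Y)+\varphi'(Y)P(p)+\varphi(Y)\frac{P'(p)}{y^2E'(p)}=0 .
\label{logcond}
\end{equation}
At fixed $Y$, this is an identity between algebraic functions of $y$. As $y\to\infty$, $p$ tends to a root of $E$, possibly complex. The last two terms are bounded if the root is simple, and $O(y)$ if it is double. Hence $\varphi''=0$, that is, $\varphi=\varphi_0+\varphi_1Y$.

Eq.~(\ref{logcond}) now says that $(\varphi_0+\varphi_1y^2E)P$ is independent of $p$ for all $y$. If $\varphi_1\neq0$, then $E\tilde E'$ is a constant multiple of $E'$, and comparing degrees gives $\tilde E'=0$. If $\varphi_1=0$, then $P$ is constant. In both cases $\tilde\ell$ is an affine function of $\ell$, so the model is in class I.

\subsubsection{The remaining case}

If the coefficient of $B_p$ in (\ref{sep}) depends on $q$, two values of $q$ determine $B_\tau/B$ and $B_p/B$ as functions of $p$. Thus $B=b(p)e^{\lambda\tau}$ with constant $\lambda$. The bracket in (\ref{N}) must then equal $e^{\lambda\tau}[\gamma_0(p)+\gamma_1(p)u]$, with $\gamma_0'=(\lambda+\omega)\gamma_1$. For $k\neq0$, $\omega$ is not constant. Hence $\gamma_1=0$, $\gamma_0$ is a constant $\gamma$, and
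\begin{equation}
b(p)K_p+\left[(1+\lambda)b(p)+b'(p)u\right]K_q=\gamma .
\label{PDE}
\end{equation}
The general solution of this equation is
\begin{equation}
K=\gamma Z+h(I),\qquad Z=\int\frac{dp}{b},\qquad I=\frac{u}{b(p)}-\lambda Z,\qquad h''\not\equiv0 .
\label{normal}
\end{equation}
It remains to impose $K(p,q)=K(q,p)$. On the diagonal, $K_p=K_q$ gives
\begin{equation}
\gamma=(2+\lambda)\,h'(-\lambda Z).
\label{diag}
\end{equation}
Since $h'$ is not constant, either $\lambda=0$, or $\lambda=-2$ and $\gamma=0$.

Suppose first that $\gamma=0$. Eq.~(\ref{PDE}) and its image under $p\leftrightarrow q$ form a homogeneous linear system for $(K_p,K_q)$, whose determinant must vanish. With $v=b'/b$ and $s=1+\lambda=\pm1$, this means
\begin{equation}
[s+v(p)u]\,[s-v(q)u]=1 .
\end{equation}
At order $u^2$ we find $sv'+v^2=0$. So $b$ is constant or proportional to $(p+\epsilon)^s$. For $\lambda=-2$, $Z$ is therefore a polynomial of degree one or two. Then $I=2Z+Z'u$ has the form (\ref{ell}), and we obtain class I. For $\lambda=0$, $b$ is affine.

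Suppose next that $\gamma\neq0$, so that $\lambda=0$, and that $b$ is not affine. With $J=-u/b(q)$, symmetry requires
\begin{equation}
\gamma Z(p)+h(I)=\gamma Z(q)+h(J).
\end{equation}
The Jacobian of $(I,J)$ with respect to $(p,q)$ is $-b''u^2/b^3+O(u^3)$, so $I$ and $J$ are independent. Differentiating with respect to $p$ and to $q$, and setting $\Phi(I)=Ih'(I)$, we get
\begin{equation}
\Phi(J)+\gamma I=\Phi(I)\,[1+Ib'(p)],\qquad \Phi(I)+\gamma J=\Phi(J)\,[1+Jb'(q)] .
\label{pair}
\end{equation}
We apply $u\partial_q$ to the first relation, using $uI_q=I$ and $uJ_q=J[1+Jb'(q)]$. We then eliminate $b'(p)$ and $b'(q)$ by means of (\ref{pair}). With $T(I)=I\Phi'(I)/\Phi(I)$, the result is
\begin{equation}
T(J)\,[\Phi(I)+\gamma J]+\Phi(I)=T(I)\,[\Phi(J)+\gamma I]+\Phi(J).
\end{equation}
By (\ref{diag}), $h'(0)=\gamma/2\neq0$, so both sides are analytic at the origin and $T(0)=1$. Setting $J=0$ gives $\gamma I^2\Phi'=2\Phi^2$, that is, $h'=(2/\gamma+cI)^{-1}$ with $c\neq0$. This is the logarithmic case (\ref{log}), which has already been treated.

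We are left with $\lambda=0$ and $b$ affine. If $b=1$, then $K-\gamma(p+q)/2$ is a function of $u$, and it is even by symmetry. If $b=p+\epsilon$, then $K-(\gamma/2)\ln|(p+\epsilon)(q+\epsilon)|$ is a function of $(q+\epsilon)/(p+\epsilon)$, and it is invariant under inversion of this ratio. By (\ref{dict}), these are classes II and III. The list is therefore complete.

\section{General cosmological solutions}
\label{cinque}

In this section $k$ is arbitrary, except in the last subsection. Eq.~(\ref{friedmann}) is of third order, so its general solution contains two constants besides the $t_0$ of (\ref{rebuild}). The formulas hold wherever $F$ is smooth and $M\neq0$, not only near $R^2=6\G$.

\subsection{The case $F=\G f\big((F_0+F_1R)/\G\big)$}

Set $\zeta=(F_0+F_1R)/\G$. From (\ref{RG}) we have the identity
\begin{equation}
d\left(\frac12F_0a^4+6F_1a^2y\right)=48\,\zeta\,yz\,dz .
\label{cyc}
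\end{equation}
Since $L=Wf(\zeta)$, the quantity in parentheses is a cyclic variable, and its translation is the symmetry. The charge can also be read off the Friedmann equation. Indeed $F_R=F_1f'$, $F_\G=f-\zeta f'$ and $V=-F_0f'$, so that
\begin{equation}
{\cal C}=\left(F_0+\frac{6F_1y}{a^2}\right)\left(f'-\frac{\dot a}{\ddot a}\frac{df'}{dt}\right).
\end{equation}
The vanishing of the first factor gives a maximally symmetric solution, with $y/a^2=-F_0/6F_1$, when this is allowed by the signs. The vanishing of the second gives the conservation of
\begin{equation}
\Sigma_0=\frac{f'(\zeta)}{\dot a}.
\label{chargeI}
\end{equation}
Let $\zeta(z)$ be defined by $f'(\zeta)=\Sigma_0z$. Then the general solution, for any $f$ and any $k$, is
\begin{equation}
\frac12F_0a^4+6F_1(z^2+k)\,a^2=48\int\zeta(z)\,z\,(z^2+k)\,dz+{\rm const}.
\label{solI}
\end{equation}

For $F_1=0$ this solves every pure $f(\G)$ cosmology, whereas point symmetries select only powers and $\G\ln|\G|$. For $F_0=0$ it solves every $F$ that is homogeneous of degree one, and the charge is proportional to $F_R/\dot a$. An example is $F=R+\mu\G^2/R$. This model is not of the form (\ref{scalingF}), yet $\zeta^2=\mu/(1-\Sigma_0z)$ and the integral (\ref{solI}) is elementary.

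\subsection{The case $F=R^n\G^{1-n}$}

For the models of Ref.~\cite{CDO}, with $n\neq0,1$, Eq.~(\ref{chargeI}) gives $R/\G=\zeta_0|z|^\nu$, where $\nu=1/(n-1)$. Hence
\begin{equation}
a^2=\frac{1}{z^2+k}\left[C+8\zeta_0|z|^{\nu+2}\left(\frac{z^2}{\nu+4}+\frac{k}{\nu+2}\right)\right].
\label{soln}
\end{equation}
For $n=3/4$ and $n=1/2$, the singular term $|z|^j/j$ with $j=0$ is replaced by $\ln|z|$. The known power law $a\propto t^{2n-1}$ \cite{CDO,BD} is the special case $k=C=0$.

For instance, let $n=2$, $k=0$, $\zeta_0>0$ and $z>0$. Then
\begin{equation}
a^2=\frac85\zeta_0z^3+\frac{C}{z^2}.
\end{equation}
For $C<0$ the universe starts from $a=0$ with finite $\dot a$ and tends to $a\propto t^3$. For $C>0$ the function $a(z)$ has a minimum, where $\ddot a=z/(da/dz)$ diverges. Two expanding solutions start from this sudden singularity. One accelerates towards $a\propto t^3$, and the other decelerates towards $a\propto t^{1/2}$.

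Eq.~(\ref{chargeI}) also excludes de Sitter space in these models, since there $F_R$ is a non-zero constant while $\dot a$ varies. The exponential solution quoted in Ref.~\cite{CDO} has a time-dependent $R/\G$, which is incompatible with (\ref{RG}).

\subsection{The cases II and III}

Both classes have $K=\gamma Z+h(I)$ with $I=\theta Z$, where
\begin{align}
{\rm II}:&\quad Z=p,&\gamma&=\frac{F_1}{2},&h&=\frac{F_1}{4}I+f\!\left(\frac{I^2}{16}\right),\\
{\rm III}:&\quad Z=\ln|p+\epsilon|,&\gamma&=2F_1,&h&=F_1\ln|1+I|+f\!\left(\frac{I^2}{16(1+I)}\right).
\end{align}
The generator $X=\partial_Z$ changes $L$ by the total derivative $\gamma W$. Since $W d\tau=2y\,dz$, the charge is
\begin{equation}
\Sigma_0=\frac{(z^2+k)^2}{z}\,h'(I)-2\gamma\left(\frac{z^3}{3}+kz\right).
\label{chargeII}
\end{equation}
This determines $I(z)$, and the general solution is
\begin{equation}
Z=C+\int\frac{2z\,I(z)}{z^2+k}\,dz .
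\label{solII}
\end{equation}

In class III with $\epsilon=0$ we can also include radiation, $\rho=\rho_0a^{-4}$. It adds $-\rho_0(1+I)/(12z)$ to $L$, a term that does not contain $Z$. Thus (\ref{solII}) remains valid once $-\rho_0/(12z)$ is added to (\ref{chargeII}). This solves $F=\G f(R^2/\G)+\beta\G\ln|\G|$ with radiation and spatial curvature, for arbitrary $f$. As a check, take $F=R^2/3+\beta\G\ln\G$ and $k=\rho_0=\Sigma_0=0$. Then $I$ is constant and $a\propto t^{1+1/I}$, with $I\simeq-\beta/3$ for small $\beta$. This agrees with the exponent $-3/\beta$ of Ref.~\cite{SS}.

\subsection{The cases IV and V}

Up to a constant factor, these models have the form (\ref{quad}) with $U'=4(\kappa Z+\kappa_0)$, where
\begin{align}
{\rm IV}:&\quad Z=p,&\kappa&=1-\frac{\Lambda}{3F_0},&\kappa_0&=\frac{F_1}{F_0},\\
{\rm V}:&\quad Z=|p+\epsilon|^{3/2},&\kappa&=\frac98,&\kappa_0&=0 .
\end{align}
Each solution of (\ref{phi}) gives a symmetry $X=\varphi(\tau)\partial_Z$, and the Friedmann equation becomes linear:
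\begin{equation}
(y-k)\,\theta^2Z+\left(\frac32y-2k\right)\theta Z=y\,(\kappa Z+\kappa_0).
\end{equation}
Its homogeneous part is the hypergeometric equation
\begin{equation}
y(\theta+\nu_+)(\theta+\nu_-)Z=k\,\theta(\theta+2)Z,\qquad\nu_\pm=\frac34\pm\sqrt{\frac{9}{16}+\kappa}\, .
\end{equation}
For $k\neq0$ the general solution is
\begin{equation}
Z=-\frac{\kappa_0}{\kappa}+C_1\,{}_2F_1\!\left(\nu_+,\nu_-;-\frac12;-\frac{z^2}{k}\right)
+C_2\,z^3\,{}_2F_1\!\left(\nu_++\frac32,\nu_-+\frac32;\frac52;-\frac{z^2}{k}\right),
\end{equation}
and for $k=0$ it is
\begin{equation}
Z=-\frac{\kappa_0}{\kappa}+C_1|z|^{-2\nu_+}+C_2|z|^{-2\nu_-}.
\label{flatlin}
\end{equation}
If $\kappa=0$, the particular solution is found by variation of constants. If $\nu_+=\nu_-$, the last term of (\ref{flatlin}) acquires a factor $\ln|z|$.

Class IV adds the Hilbert-Einstein term and a cosmological constant to the $n=2$ model of Ref.~\cite{CDO}. In the flat case $Z=H^{-2}$. If $F_1/F_0>0$ and $\Lambda/F_0>3$, then ${\rm Re}\,\nu_\pm>0$. Every flat solution with $\dot a\to\infty$ then approaches de Sitter space, with $H^2=(\Lambda-3F_0)/3F_1$.

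\subsection{Further models in the flat case}
\label{flat}

For $k=0$ we have $W=\pm e^{3\tau/2}$, and a translation of $\tau$ can be compensated by a rescaling of $K$. This happens for
\begin{equation}
F=\G\,e^{\mu R/\G}f\!\left(\frac{\Delta}{\G^2}\right),\qquad
F=\G\left|\frac{S_\epsilon}{\G}\right|^{\mu}f\!\left(\frac{\Delta}{\G S_\epsilon}\right),\qquad\mu\neq0 .
\label{extra}
\end{equation}
Both families have $K=e^{\sigma Z}h(I)$ with $I=\theta Z$. In the first, $Z=p$ and $\sigma=\mu/2$. In the second, $Z=\ln|p+\epsilon|$ and $\sigma=2\mu$. The symmetry is $X=\partial_\tau-\frac{3}{2\sigma}\partial_Z$, and the Euler-Lagrange equation is
\begin{equation}
h''(I)\,\theta I=\sigma h(I)-\left(\frac32+\sigma I\right)h'(I).
\end{equation}
The zeros of the right-hand side give solutions with constant $I$. All other solutions are
\begin{equation}
\tau=\int\frac{h''\,dI}{\sigma h-(3/2+\sigma I)h'},\qquad Z=\int I\,d\tau .
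\end{equation}
The scaling models (\ref{scalingF}) are the members with $\epsilon=0$ of the second family and of class III. These formulas, with (\ref{solII}), therefore also give the general flat vacuum solution of $R^n\G^m$ \cite{BD}, of $R+f_0\sqrt{\G}$ \cite{bajardi}, and of the two models of Refs.~\cite{dong,dong2}.

\section{Conclusions}
\label{sei}

With $\dot a$ as the clock, $F(R,\G)$ cosmology becomes a mechanical system with one degree of freedom, and Lagrange multipliers are no longer needed. Its Noether condition can be solved without assuming a form for $F$. For non-zero spatial curvature, the symmetries preserving $\dot a$ select exactly five classes of models, and we have given their general solutions for every $k$. The usual point symmetries detect only scaling models, which are also integrated here. The family $R^n\G^{1-n}$ is solvable for all $k$ because it is homogeneous of degree one, a property that implies the conservation of $F_R/\dot a$.

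The results have definite limits. For $k=0$ the five classes are integrable but the classification is not complete, as Sec.~\ref{flat} shows. Exceptional models can have symmetries with $A\neq0$, and we have not classified these. A known example is $R^{3/2}$ \cite{CDF}, for which $a^3R^{3/2}=[3\,d^2(a^2)/dt^2+6k]^{3/2}$ is invariant under constant shifts of $a^2$. The solutions hold on intervals where $\dot a$ and $\G$ do not vanish, and they do not include dust. Finally, integrability of the background does not imply stability of the perturbations \cite{DFT}. The exact backgrounds found here allow that question to be studied beyond power-law and de Sitter solutions.

\end{document}
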